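\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Inversion diameter and treewidth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a vertex set in an oriented graph is to reverse every arc inside that set.
The inversion diameter of a graph is the least $t$ such that any two of its orientations differ by at most $t$ inversions.
Havet, H\"orsch, and Rambaud showed that it is at most $2k$ for graphs of treewidth $k$, and Wang, Wang, Yang, and Lu showed that this value is attained for every $k$.
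We give a short proof of the latter theorem.
The graphs are explicit, and the argument is one induction on $k$ with two cases, each an elementary rank computation over $\F$.
For $k=2$ and $k=3$ the construction gives an outerplanar graph of inversion diameter $4$ and a planar graph of inversion diameter $6$.
The earlier examples of these two kinds were verified by computer.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph.
An \emph{orientation} of $G$ turns each edge into an arc.
Given an orientation and a set $X\subseteq V(G)$, the \emph{inversion} of $X$ reverses the arcs that join two vertices of $X$ and leaves the others unchanged.
This operation goes back to \citet{BBBP}, who asked how many inversions are needed to make an oriented graph acyclic.
For later work on that question, see \citet{BSH}, \citet{Alon}, and \citet{Aubian}.

\citet{HHR} considered the problem of reaching a prescribed orientation.
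They defined the \emph{inversion graph} $\I(G)$, which has one vertex for each orientation of $G$ and an edge between any two orientations that differ by a single inversion.
The \emph{inversion diameter} of $G$ is $\diam(\I(G))$.
One of their results bounds it in terms of the treewidth $\tw(G)$.

\begin{theorem}[\citealp{HHR}]\label{thm:upper}
Let $k\ge1$. If $\tw(G)\le k$, then $\diam(\I(G))\le 2k$.
\end{theorem}

For each $k\ge2$ they also found a graph of treewidth $k$ and inversion diameter $k+2$.
The gap was closed by \citet{WWYL}, whose main theorem is the following.

\begin{theorem}[\citealp{WWYL}]\label{thm:main}
For each integer $k\ge1$, some graph $G$ satisfies $\tw(G)=k$ and $\diam(\I(G))=2k$.
\end{theorem}

\citet{WY} have since used Theorem~\ref{thm:main} to show that their bound on the inversion diameter in terms of the acyclic chromatic number is sharp.

The proof of \citet{WWYL} repeatedly attaches $2^k$ new vertices to every $k$-clique, and supposes that the resulting edge-labelled graphs can all be represented by vectors in $\F^{2k-1}$.
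After four lemmas on linear independence, its main step enlarges a clique whose span is nearly self-orthogonal.
This step requires a delicate analysis of parities and orthogonal complements.

In this paper, we give a much shorter proof.
We take the $k$-th power of a path on $2k$ vertices, and join each of its vertices to a separate copy of the graph built for $k-1$.
The task is to show that a certain partially specified symmetric matrix has rank at least $2k$.
If some vertex of the path has diagonal entry $0$, then the copy attached to it contributes $2k-2$ to the rank, and the vertex and one of its neighbours contribute $2$ more.
If all these diagonal entries are $1$, then the $2k$ vertices of the path already give a nonsingular submatrix.

The construction also has the following consequence.

\begin{corollary}\label{cor:planar}
There is an outerplanar graph on $20$ vertices with inversion diameter $4$, and there is a planar graph on $126$ vertices with inversion diameter $6$.
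\end{corollary}

An outerplanar graph of inversion diameter $4$ was found by \citet{WWYL}, and a planar graph of inversion diameter at least $6$ by \citet{Arana}.
Both proofs use a computer, whereas the one given here does not.

Several of our ingredients appear in earlier work.
The translation into linear algebra is due to \citet{HHR}.
They also used a triangular submatrix of a Gram matrix to treat complete multipartite graphs, and obtained their bound $k+2$ by induction on $k$.
Making progress from a vector of even weight that is orthogonal to the others under consideration is an idea in the proof of \citet{WWYL}.
The closest construction is that of \citet{Arana}, who work in dimension $5$.
They glue a gadget to each vertex of a small graph to force vectors of odd weight, and then show that odd vectors cannot represent the small graph.
Our induction has the same outline in every dimension, with the previous graph serving as the gadget.
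Finally, the elimination in Lemma~\ref{lem:rank} is of a kind familiar from minimum rank problems for graphs with a cut-vertex; see \citet{BFH}.

Section~\ref{sec:prelim} fixes notation and, for completeness, recalls the proof of Theorem~\ref{thm:upper}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Corollary~\ref{cor:planar} in Section~\ref{sec:planar}.

\section{Preliminaries}\label{sec:prelim}

All vectors, matrices and ranks are over $\F$, and $[n]=\{1,\dots,n\}$.
We call a function $\pi\colon E(G)\to\F$ a \emph{labelling}.
A \emph{$t$-dimensional assignment} for $\pi$ is a function $f\colon V(G)\to\F^t$ with $f(u)\cdot f(v)=\pi(uv)$ whenever $uv\in E(G)$.

\begin{proposition}[\citealp{HHR}]\label{prop:vector}
Let $t\ge1$. Then $\diam(\I(G))\le t$ if and only if every labelling of $G$ has a $t$-dimensional assignment.
\end{proposition}

\begin{proof}
Encode a sequence $X_1,\dots,X_t$ of possibly empty vertex sets by the function $f\colon V(G)\to\F^t$ with $f(v)_i=1$ exactly when $v\in X_i$.
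Inverting these sets in turn changes the direction of an edge $uv$ if and only if $f(u)\cdot f(v)=1$.
So two orientations are at distance at most $t$ if and only if the labelling that is $1$ exactly where they disagree has a $t$-dimensional assignment.
Every labelling arises from some pair of orientations in this way.
\end{proof}

For the lower bound we need only the Gram matrix of an assignment.

\begin{definition}
A \emph{completion} of a labelling $\pi$ of $G$ is a symmetric matrix $M$, with rows and columns indexed by $V(G)$, such that $M_{uv}=\pi(uv)$ whenever $uv\in E(G)$.
The other entries, including those on the diagonal, are unrestricted.
\end{definition}

If $f$ is a $t$-dimensional assignment for $\pi$, then $(f(u)\cdot f(v))_{u,v}$ is a completion of $\pi$.
Its rank is at most $t$, since it equals $F^{T}F$, where $F$ is the matrix with $t$ rows whose columns are the vectors $f(v)$.

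A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that every edge of $G$ lies in a bag and the bags containing any given vertex form a nonempty subtree.
The treewidth $\tw(G)$ is the least $k$ for which $G$ has a tree decomposition with all bags of size at most $k+1$.
We use two standard facts \citep[see][]{Bod}.
A graph containing $K_{k+1}$ has treewidth at least $k$.
A graph of treewidth at most $k$ is a subgraph of a \emph{$k$-tree}, that is, of a graph grown from $K_k$ by repeatedly adding a vertex whose neighbourhood is an existing $k$-clique.

The next argument is the greedy one of \citet{HHR}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:vector}, it suffices to find a $2k$-dimensional assignment for each labelling $\pi$ of a $k$-tree.
We choose the vectors in the order in which the $k$-tree is grown, keeping the vectors on every clique of size at most $k$ linearly independent.
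The earlier neighbours of the next vertex $v$ form a clique $K$ with $|K|\le k$.
Hence the equations $x\cdot f(u)=\pi(uv)$, $u\in K$, have at least $2^k$ solutions $x\in\F^{2k}$.
To preserve independence, we need only avoid the sums $\sum_{u\in S}f(u)$ with $S\subseteq K$ and $|S|\le k-1$.
There are at most $2^k-1$ of these, so $f(v)$ can be chosen.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $k\ge2$, let $B_k$ be the graph on $[2k]$ in which distinct $i$ and $j$ are adjacent when $|i-j|\le k$.
Give the edge $ij$ the label
\[
\beta_k(ij)=
\begin{cases}
1 & \text{if } |i-j|<k,\\
0 & \text{if } |i-j|=k.
\end{cases}
\]
We define graphs $G_k$ with labellings $\pi_k$ recursively.
\begin{enumerate}
\item[(i)] $G_1$ is a path $abcd$, with $\pi_1(ab)=\pi_1(cd)=1$ and $\pi_1(bc)=0$.
\item[(ii)] For $k\ge2$, take $(B_k,\beta_k)$ and $2k$ disjoint labelled copies $H_1,\dots,H_{2k}$ of $(G_{k-1},\pi_{k-1})$.
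For each $i\in[2k]$, join the vertex $i$ of $B_k$ to every vertex of $H_i$ by an edge labelled $0$.
The result is $(G_k,\pi_k)$.
\end{enumerate}

\begin{lemma}\label{lem:tw}
For every $k\ge1$, we have $\tw(G_k)=k$.
\end{lemma}

\begin{proof}
The path $G_1$ has treewidth $1$. Let $k\ge2$.
The bags $\{r,\dots,r+k\}$, $r\in[k]$, arranged along a path, form a tree decomposition of $B_k$.
By induction, each $H_i$ has a tree decomposition with bags of size at most $k$.
Add $i$ to all its bags, and link one of them to a bag of $B_k$ containing $i$.
This shows that $\tw(G_k)\le k$.
Equality holds because $[k+1]$ is a clique.
\end{proof}

The labels of $B_k$ are chosen for the sake of the next lemma.

\begin{lemma}\label{lem:band}
Let $k\ge2$, and let $A$ be a completion of $\beta_k$ whose diagonal entries all equal $1$.
Then $A$ is nonsingular.
\end{lemma}

\begin{proof}
Let $J$ be the all-ones matrix of order $2k$.
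The $(i,j)$ entry of $A+J$ is $0$ if $|i-j|<k$ and $1$ if $|i-j|=k$.
Thus, in $k\times k$ blocks,
\[
A+J=\begin{pmatrix}0&U\\ U^{T}&0\end{pmatrix},
\]
where $U$ is upper triangular with ones on its diagonal.
In particular, $A+J$ is nonsingular.

Suppose that $Ax=0$.
Since $A$ is symmetric, the off-diagonal terms of $x^{T}Ax$ cancel in pairs, and so
\[
0=x^{T}Ax=\sum_{i}A_{ii}x_i^2=\sum_i x_i .
\]
Hence $Jx=0$.
It follows that $(A+J)x=0$, and therefore $x=0$.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $k\ge1$, each completion $M$ of $\pi_k$ has rank at least $2k$.
\end{lemma}

\begin{proof}
We use induction on $k$, writing $*$ for an entry or block whose value does not matter.
For $k=1$, rows $b,d$ and columns $a,c$ of $M$ form the nonsingular matrix
$\left(\begin{smallmatrix}1&0\\ {*}&1\end{smallmatrix}\right)$.

Let $k\ge2$.
If $M_{ii}=1$ for all $i\in[2k]$, then the principal submatrix on $[2k]$ has rank $2k$ by Lemma~\ref{lem:band}.

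Otherwise, choose $i\in[2k]$ with $M_{ii}=0$, and choose $j\in[2k]$ with $|i-j|=1$.
As $k\ge2$, the edge $ij$ has label $1$.
The principal submatrix on $i$, $j$ and $V(H_i)$, in this order, is
\[
\begin{pmatrix}
0&1&0\\
1&{*}&{*}\\
0&{*}&N
\end{pmatrix},
\]
where $N$ is a completion of $\pi_{k-1}$.
By adding the first row to other rows and the first column to other columns, we can clear all the starred entries without changing $N$.
Hence this submatrix has rank $2+\rank N$, which is at least $2k$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:tw} gives $\tw(G_k)=k$, so $\diam(\I(G_k))\le2k$ by Theorem~\ref{thm:upper}.
If the diameter were at most $2k-1$, then $\pi_k$ would have a $(2k-1)$-dimensional assignment by Proposition~\ref{prop:vector}.
Its Gram matrix would be a completion of $\pi_k$ of rank at most $2k-1$, contrary to Lemma~\ref{lem:rank}.
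Thus $\diam(\I(G_k))=2k$.
\end{proof}

Extending $\pi_k$ arbitrarily shows that every graph of treewidth $k$ containing $G_k$ also has inversion diameter $2k$.
In particular, there are infinitely many examples for each $k$.

\section{Proof of Corollary~\ref{cor:planar}}\label{sec:planar}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
We have $|V(G_1)|=4$ and $|V(G_k)|=2k\,(|V(G_{k-1})|+1)$, so $G_2$ has $20$ vertices and $G_3$ has $126$.
By Section~\ref{sec:main}, their inversion diameters are $4$ and $6$.
Recall that a graph is planar, or outerplanar, if and only if all its blocks are.

The blocks of $G_2$ are $B_2$, which is $K_4$ minus an edge, and four fans, each consisting of a path and a vertex joined to all of it.
These are outerplanar, and hence so is $G_2$.

The blocks of $G_3$ are $B_3$ and six graphs, each consisting of a copy of $G_2$ and a vertex joined to all of it.
The latter are planar because $G_2$ is outerplanar.
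To draw $B_3$, start with a plane $K_4$ on $\{1,2,3,4\}$, place vertex $5$ in the face $234$, and then place vertex $6$ in the face $345$.
Hence $G_3$ is planar.
\end{proof}

\end{document}
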